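\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\eq}{\mathrm{eq}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
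\newcommand{\Rr}{{\mathcal R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}

\begin{document}

\title[Simple groups interpretable in ACVF]{Simple and semisimple groups interpretable in algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the infinite non-abelian definably simple groups interpretable in an algebraically closed valued field are exactly the simple algebraic groups over the field and over its residue field. This holds in all characteristics, with no assumption of linearity and no restriction on the sorts. We also describe, up to finite index and a finite kernel, all interpretable definably semisimple groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

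Every group interpretable in an algebraically closed field is algebraic. Adding a valuation creates many new groups. Among them are the valuation ring $\O$, the value group $\Gamma$, the quotient $K/\O$, and $\SL_n(\O)$ with its congruence subgroups and their quotients. Many of these live in imaginary sorts, and no general classification is known. One expects nevertheless that the valuation creates no non-abelian \emph{simple} groups, apart from those over the residue field.

In this paper we confirm this expectation. Let $(K,v)$ be an algebraically closed field with a non-trivial valuation and residue field $k$. The characteristics of $K$ and $k$ are arbitrary. Our main theorem is as follows.

\begin{theorem}\label{main}
Let $G$ be an infinite non-abelian group interpretable in $(K,v)$, with no proper infinite definable normal subgroup. Then $G$ is definably isomorphic to $\bH(K)$ or to $\bH(k)$, where $\bH$ is an almost simple algebraic group over $K$ or over $k$ respectively.
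\end{theorem}

In particular, an infinite non-abelian definably simple group is simple as an abstract group. If the universe of $G$ lies in some $K^n$, then only $\bH(K)$ can occur.

We deduce Theorem~\ref{main} from a more general result. A group is \emph{definably semisimple} if it has no infinite definable abelian normal subgroup.

\begin{theorem}\label{semisimple}
A group $G$ interpretable in $(K,v)$ is definably semisimple if and only if there are a definable subgroup $G_0$ of finite index and a definable surjective homomorphism with finite kernel
\[
G_0\longrightarrow \bH_1(k)\times\bH_2(K)\times U,
\]
where $\bH_1,\bH_2,\bH_3$ are adjoint semisimple algebraic groups, possibly trivial, and $U$ is a bounded open definable subgroup of $\bH_3(K)$.
\end{theorem}

There are two close predecessors. Gismatullin, Halupczok and Macpherson \cite{GHM} consider a group $G$ as in Theorem~\ref{main}, but with universe in $K^n$. For 1-$h$-minimal henselian fields of characteristic $0$ they place $G/Z(G)$ between $\bH(K)^+$ and $\bH(K)$, for a suitable isotropic group $\bH$. For algebraically closed valued fields of characteristic $p$ they identify $G/Z(G)$ with $\bH(K)$, assuming that $G\leq\SL_n(K)$. They single out this linearity assumption, and the restriction to the home sort, as the two limitations of their theorem. For algebraically closed valued fields, Theorem~\ref{main} removes both and also dispenses with the quotient by the centre. Theorem~\ref{semisimple} solves, for these fields, their problem of describing the definably semisimple groups.

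Halevi, Hasson and Peterzil \cite{HHP2} treat interpretable groups in $V$-minimal, power-bounded $T$-convex and $p$-adically closed fields. They show that a definably semisimple group is, up to finite index and isogeny, the product of a $K$-linear group and a $k$-linear group. Combined with \cite{GHM}, this classifies the definably simple groups in algebraically closed valued fields of residue characteristic $0$. Neither paper covers interpretable groups in algebraically closed valued fields of residue characteristic $p$, whether $K$ has characteristic $0$ or $p$.

\begin{remark}
It is asked in \cite{GHM} whether the main theorem there needs the quotient by the centre. Over general henselian fields it does. Kubota's cocycle \cite{Ku} is built from the Hilbert symbol, so the non-split double cover $G$ of $\SL_2(\Q_p)$ is definable in $\Q_p$. It has no proper infinite normal subgroup, and its centre has order $4$. Suppose that $G$ were definably isomorphic to a group between $\bH(\Q_p)^+$ and $\bH(\Q_p)$. That group would be Zariski dense in $\bH$ and of dimension $3$. So $\bH$ would have type $A_1$, and $|Z(G)|\leq 2$.
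\end{remark}

We outline the proof of Theorem~\ref{semisimple}. As in \cite{HHP1,HHP2}, we examine separately the subsets of $G$ which come from $k$, from $\Gamma$ and from $K/\O$. Those from $k$ are accounted for by a normal algebraic subgroup $N$, and those from $\Gamma$ produce an abelian normal subgroup.

The main difficulty lies with $K/\O$. In positive residue characteristic, definable maps on this sort need not be locally affine, and we make no attempt to describe them. Instead we use the natural $\Gamma$-valued metric on lattices. By coarsening the valuation, we show that a definable map sends a ball of radius $\delta$ into finitely many balls whose radius is an integer multiple of $\delta$ (Proposition~\ref{small}). So being of infinitesimal size is preserved by products and by conjugation. Finiteness of dp-rank then gives a generically stable type whose stabiliser absorbs all sufficiently small types. The normal core of this stabiliser leads to an infinite abelian normal subgroup (Theorem~\ref{balls}).

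At this point $C_G(N)$ lives in the home sort, and it remains to make it linear. The adjoint representation, used in \cite{PPS,AH,GHM}, is not available in characteristic $p$, because definable functions may involve $p$-th roots. We replace it by a representation on jets of fractional order (Theorem~\ref{jets}). This adapts Rosenlicht's proof \cite{Ro} that a connected algebraic group is linear modulo its centre. As in \cite{GHM}, the final step is a theorem of Tits and Prasad on open subgroups.

Among other related work, Hrushovski and Rideau-Kikuchi \cite{HR} analyse the abelian groups and the stably dominated groups interpretable in $\ACVF$, and classify the interpretable fields. Our use of dp-rank is modelled on their bounded weight argument for abelian groups. For recent results on simple groups over $p$-adically closed fields, see \cite{PYZ}.

{\bf Organisation of paper.}
Section~\ref{sec:back} collects background. Section~\ref{sec:small} introduces the metric and small sets. Section~\ref{sec:sorts} deals with $k$, $\Gamma$ and $K/\O$, and Section~\ref{sec:jets} with the home sort. The two theorems are proved in Section~\ref{sec:proof}.

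{\bf Further directions.}
Our results concern pure algebraically closed valued fields. We do not settle the question, left open in \cite{GHM}, of whether $\bH(K)^+$ is definable over an arbitrary 1-$h$-minimal field. We also rely on the geometric sorts, which do not suffice for analytic expansions \cite{HHM2}.

\begin{problem}
Does Theorem~\ref{main} hold for algebraically closed valued fields of positive residue characteristic with analytic structure?
\end{problem}

\section{Background}\label{sec:back}

\subsection{Imaginaries}\label{sec:imag}

From now on, \emph{definable} means definable with parameters in $K^{\eq}$. A set is \emph{in the home sort} if it is contained in some $K^n$. We write $\M$ for the maximal ideal of $\O$.

The theory $\ACVF$ eliminates quantifiers, and its completions are given by the characteristics of $K$ and $k$. The residue field is a stably embedded pure algebraically closed field, and $\Gamma$ is a stably embedded pure divisible ordered abelian group \cite{HHM}. The theory is dp-minimal, so every definable set has finite dp-rank \cite[Chapter 4]{Si}.

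By \cite{Jo}, finiteness is a definable condition in definable families in $K^{\eq}$. Hence the conditions on normal subgroups in our two theorems pass to elementary extensions. The conclusions descend again, since semisimple groups can be defined over the prime field. We may therefore assume that $K$ is a monster model. The letter $M$ always denotes a small elementary submodel. We make the customary assumption that saturated models exist; see \cite{HK} for why this is harmless.

A definable set is \emph{$k$-internal} if it admits a definable injection into some $k^l$, and \emph{$\Gamma$-internal} sets are defined likewise. Both classes are closed under products, finite unions and definable images. A definable set is \emph{finite over} $Y$ if it admits a finite-to-one definable map to $Y$. We have $\acl(M\gamma)=\dcl(M\gamma)$ for $\gamma\in\Gamma$ \cite[Lemma 2.7.6]{HL}, so a set which is finite over $\Gamma$ is $\Gamma$-internal.

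Definable subsets of $K$ are Boolean combinations of balls. So every infinite definable subset of $K/\O$ contains a set
\[
B(c,\delta):=\{x+\O: v(x-c)\geq-\delta\},\qquad c\in K,\ \delta>0.
\]

Let $S_n$ be the set of $\O$-lattices in $K^n$, and let $T_n$ be the set of pairs $(\Lambda,u)$ with $\Lambda\in S_n$ and $u\in\Lambda/\M\Lambda$. By \cite{HHM}, the sorts $K,S_n,T_n$ eliminate imaginaries. Taking direct sums of lattices, we see that every definable set embeds definably in some $K^m\times T_n$. We fix such an embedding whenever it is needed, and write
\[
\pi\colon K^m\times T_n\to K^m\times S_n
\]
for the projection. Its fibres are $n$-dimensional vector spaces over $k$.

\begin{lemma}\label{analysis}
\begin{enumerate}
\item[(i)] Every infinite definable subset of $S_n$ has an infinite definable subset which is finite over $\Gamma$ or over $K/\O$.
\item[(ii)] A definable set $X\subseteq K^m\times T_n$ has finite Morley rank if and only if $\pi(X)$ is finite, and if and only if $X$ is $k$-internal. In this case $\RM(X)\leq n$.
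\item[(iii)] Suppose that no infinite definable subset of $X$ is $k$-internal, $\Gamma$-internal, or finite over $K/\O$. Then $X$ embeds definably in the home sort.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the stated property holds for the target of a definable map and for each fibre, then it holds for the domain. Indeed, an infinite subset of the domain either meets some fibre in an infinite set, or is finite over the target. Now send $\Lambda$ to its intersection $\Lambda'$ with $K^{n-1}$ and its projection to the last coordinate. This is a map $S_n\to S_{n-1}\times\Gamma$ whose fibres are in definable bijection with $K^{n-1}/\Lambda'\cong(K/\O)^{n-1}$. Use induction on $n$.

(ii) Every infinite definable subset of $K$, $\Gamma$ or $K/\O$ splits into two infinite definable subsets, so has no ordinal Morley rank. By (i), a subset of $K^m\times S_n$ of finite Morley rank is therefore finite. The rest is clear.

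(iii) By (i) and (ii), the projection $X\to K^m$ is finite-to-one. Work over $M$, and let $a\in X$ have projection $x$. The field $M(x)^{\alg}$ is a model over which $a$ is algebraic. So $a=h(y)$ for some $M$-definable function $h$ and some tuple $y$ from $M(x)^{\alg}$. The finite set of conjugates of $y$ over $Ma$ is coded by a tuple of field elements, and this tuple is interdefinable with $a$ over $M$. Compactness gives the embedding.
\end{proof}

\subsection{Generically stable types}\label{sec:gs}

Types are global unless a base is indicated. In $\ACVF$, the generically stable types are the stably dominated ones. An example is the generic type of a closed ball. We use the following standard facts; see \cite[Section 2.2]{Si} and \cite[Chapter 2]{HL}.

Generically stable types are definable and commute with one another under $\otimes$. They are closed under $\otimes$ and under definable images, and a type whose image under a finite-to-one definable map is generically stable is itself generically stable. Let $p$ be generically stable and defined over $M$. Then $p$ is the only $M$-definable extension of $p|M$. Each formula of $p$, with arbitrary parameters, is satisfied by all but finitely many terms of any Morley sequence of $p$ over $M$. Finally, an $M$-definable function to $\Gamma\cup\{\infty\}$ takes a value in $\Gamma(M)\cup\{\infty\}$ on realisations of $p|M$.

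If $p,q$ are generically stable types on a definable group, then $p*q$ is the image of $p\otimes q$ under multiplication. The types $p^{-1}$ and $pg$ have their obvious meanings, and $\Stab(p)=\{g:pg=p\}$. We say that $p$ \emph{concentrates} on each set which it implies.

We also use the Baldwin--Saxl condition for NIP theories \cite[Theorem 2.13]{Si}. For each uniformly definable family of subgroups there is $b\in\N$ such that any finite intersection of members equals the intersection of at most $b$ of those members.

\begin{lemma}\label{fc}
If all conjugacy classes of a definable group $B$ are finite, then $Z(B)$ has finite index in $B$.
\end{lemma}

\begin{proof}
By saturation, the centralisers of elements have index at most some $l$. By Baldwin--Saxl, all their finite intersections have index at most $l^b$. Hence so does their total intersection.
\end{proof}

The next two lemmas use the following observation. Let $(a_j)_{j\in J}$ be a finite tuple which is \emph{independent} over $M$, meaning that it realises over $M$ a tensor product of generically stable types defined over $M$. Then:
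\begin{itemize}
\item[$(*)$] for each $i\in J$ and each tuple $e$, there is $e'\equiv_{Ma_i}e$ such that $(a_j)_{j\neq i}$ realises the corresponding tensor product over $Ma_ie'$.
\end{itemize}
Indeed, by commutativity $(a_j)_{j\neq i}$ realises that product over $Ma_i$. Take another realisation over $Ma_ie$, and move it to $(a_j)_{j\neq i}$ by an automorphism fixing $Ma_i$.

\begin{lemma}\label{intersection}
If a generically stable type $p$ concentrates on each member of a definable family $(D_g)$ of subgroups, then it concentrates on $\bigcap_gD_g$.
\end{lemma}

\begin{proof}
Suppose not, and let everything be defined over $M$. Take a Morley sequence $u_1,\ldots,u_l$ of $p$ over $M$. Each $u_i$ lies outside some $D_{g_i}$. By $(*)$ we can choose $g_i$ so that $u_j\in D_{g_i}$ for all $j\neq i$. For large $l$ this contradicts Baldwin--Saxl.
\end{proof}

\begin{lemma}\label{weight}
Let $q_1,\ldots,q_l$ be generically stable types on a definable group $C$, all defined over $M$, where $l$ exceeds the dp-rank of $C$. Put $t=q_1*\cdots*q_l$. For $a\in C$, let $t_{i,a}$ be the same product with $q_i$ replaced by the realised type of $a$. Then there is $i$ such that $t_{i,a}=t$ for all $a\models q_i|M$.
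\end{lemma}

\begin{proof}
Otherwise, for each $i$ there are $a_i\models q_i|M$ and a formula $\varphi_i(x,e_i)$ which lies in $t_{i,a_i}$ but not in $t$. This is a property of $\tp(a_ie_i/M)$. Given $n$, take an independent array $(a_{ij})_{i\leq l,\,j\leq n}$ over $M$, with $a_{ij}\models q_i|M$. By $(*)$, choose $e_{ij}$ with $a_{ij}e_{ij}\equiv_Ma_ie_i$ such that the other entries realise their tensor product over $Ma_{ij}e_{ij}$.

For $\eta\colon\{1,\ldots,l\}\to\{1,\ldots,n\}$, put $b_\eta=a_{1\eta(1)}\cdots a_{l\eta(l)}$. Over $Ma_{ij}e_{ij}$, this element realises $t_{i,a_{ij}}$ if $\eta(i)=j$, and $t$ otherwise. So $\varphi_i(b_\eta,e_{ij})$ holds exactly when $\eta(i)=j$. As $n$ is arbitrary, $C$ carries an ict-pattern of depth $l$, a contradiction.
\end{proof}

\subsection{Subgroups of algebraic groups}\label{sec:lin}

The words \emph{open} and \emph{neighbourhood} refer to the valuation topology. The \emph{locus} of $z\in K^n$ over $M$ is the smallest variety over $M$ containing $z$. Quantifier elimination gives:
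\begin{itemize}
\item[$(**)$] if $Z\subseteq K^n$ is $M$-definable and $z\in Z$ has locus $W$ over $M$, then $Z$ contains a neighbourhood of $z$ in $W(K)$.
\end{itemize}
In the home sort, algebraic closure is field-theoretic algebraic closure. The dimension of a definable set is that of its Zariski closure, and it is additive in definable fibrations \cite{vdD}. Non-empty open subsets of an irreducible variety are Zariski dense. By $(**)$, a definable subgroup of $\GL_n(K)$ is open in its Zariski closure.

A subgroup of $\bH(K)\leq\SL_n(K)$ is \emph{bounded} if the valuations of the entries of its elements are bounded below. This does not depend on the embedding. The next lemma follows the approach of \cite[Section 4]{GHM}.

\begin{lemma}\label{open}
Let $\bH$ be an adjoint semisimple group over $K$, and let $U$ be an open definable subgroup of $\bH(K)$.
\begin{enumerate}
\item[(i)] There is a decomposition $\bH=\bH'\times\bH''$ such that $U=\bH'(K)\times U'$, with $U'$ bounded and open in $\bH''(K)$.
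\item[(ii)] If $\bH\neq1$ and $U$ is bounded, then $U$ has a proper infinite definable normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $\bH$ is simple, and take it to be defined over the prime field. By a theorem of Tits and Prasad \cite[Theorem (T)]{Pr}, if $L$ is henselian with archimedean value group, then every proper open subgroup of $\bH(L)^+$ is bounded. For algebraically closed $L$ we have $\bH(L)^+=\bH(L)$. The statement for the subgroups defined by instances of a given formula is first-order. Every completion of $\ACVF$ has a model with archimedean value group, so the statement holds in $K$.

In general, let $\bH'$ be the product of the simple factors $\bH_i$ onto which $U$ projects. For such a factor, $U\cap\bH_i(K)$ is a non-trivial normal subgroup of the simple group $\bH_i(K)$, so equals it. The projections of $U$ to the other factors are open and proper, hence bounded.

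(ii) Let $-\gamma\leq0$ be a lower bound for the valuations of the entries. For $\epsilon\geq0$, let $U_\epsilon$ be the open subgroup of those $u\in U$ for which all entries of $u-1$ have valuation greater than $\epsilon$. The normal core of $U_\epsilon$ in $U$ contains $U_{\epsilon+2\gamma}$, so is infinite. It is proper for large $\epsilon$.
\end{proof}

\section{Small sets}\label{sec:small}

\subsection{A metric on lattices}

For $\Lambda,\Lambda'\in S_n$, let $\dist(\Lambda,\Lambda')$ be the least value $v(c)\geq0$ such that $c\Lambda\subseteq\Lambda'$ and $c\Lambda'\subseteq\Lambda$. This is a $\Gamma$-valued metric. We extend it to $K^m\times S_n$: the distance from $(y,\Lambda)$ to $(y',\Lambda')$ is $\dist(\Lambda,\Lambda')$ if $y=y'$, and is $\infty$ otherwise.

\begin{definition}
Let $\delta\in\Gamma$ with $\delta\geq0$. A definable set $X\subseteq K^m\times T_n$ is \emph{$\delta$-small} if, for some $j\in\N$, the set $\pi(X)$ is covered by finitely many closed metric balls of radius $j\delta$.
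\end{definition}

By Lemma~\ref{analysis}(ii), the $0$-small sets are the $k$-internal ones. The set $B(c,\delta)$ is $\delta$-small, as one sees by identifying $x+\O$ with the lattice spanned by $(1,0)$ and $(x,1)$.

\begin{proposition}\label{small}
Fix $\delta\geq0$.
\begin{enumerate}
\item[(i)] Products and definable images of $\delta$-small sets are $\delta$-small. In particular, smallness is independent of the chosen embedding.
\item[(ii)] A definable set which is finite over a $\delta$-small set is $\delta$-small.
\item[(iii)] If $(Z_t)_{t\in T}$ is a definable family of pairwise distinct subsets of a $\delta$-small set, then $T$ is $\delta$-small.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta$ be the convex hull of $\Z\delta$, which is a proper subgroup of $\Gamma$ by saturation. Let $w$ be the coarsening of $v$ with value group $\Gamma/\Delta$. Then $(K,w)\models\ACVF$, and we write $\O_w,\M_w,k_w$ for the associated objects. If $\pi(x)=(y,\Lambda)$, put $\bar\pi(x)=(y,\O_w\Lambda)$. We have $\bar\pi(x)=\bar\pi(x')$ exactly when $\dist(\pi(x),\pi(x'))\in\Delta$. By saturation, a definable set $X$ is therefore $\delta$-small if and only if $\bar\pi(X)$ is finite.

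Take a saturated elementary extension $(K^*,v,w)$ of $(K,v,w)$ of cardinality greater than $|K|$, and mark interpretations in it by a star. Let $\Sigma$ be the group of automorphisms of $(K^*,w)$ which fix $K$ and $k_w^*$ pointwise. The ring $\O^*$ is the preimage of a subring of $k_w^*$. So $\Sigma$ preserves $v$, and acts on $X^*$ for each set $X$ definable in $(K,v)$.

\smallskip
\emph{Claim.} The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is $\delta$-small;
\item[(b)] $\Sigma$ fixes $X^*$ pointwise;
\item[(c)] all orbits of $\Sigma$ on $\bar\pi(X^*)$ are finite.
\end{enumerate}

\emph{Proof of Claim.}
Assume (a), and let $(y,\Lambda,u)\in X^*$. Then $y\in K^m$, and $\Lambda$ is within distance $j\delta$ of a lattice defined over $K$, for some $j\in\N$. After a $K$-linear change of coordinates, that lattice is $(\O^*)^n$. Choose $c\in K$ with $v(c)=j\delta$. Then
\[
(\M_w^*)^n\subseteq c(\M^*)^n\subseteq\M^*\Lambda\subseteq\Lambda\subseteq c^{-1}(\O^*)^n\subseteq(\O_w^*)^n,
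\]
where the powers are Cartesian. Now $\Sigma$ preserves each coset of $(\M_w^*)^n$ in $(\O_w^*)^n$. So it fixes $\Lambda$ and $u$, which gives (b). Clearly (b) implies (c).

Assume (c), and let $e\in\bar\pi(X^*)$. Since $k_w^*$ is stably embedded in $(K^*,w)$, an imaginary of this structure with finite $\Sigma$-orbit is algebraic over $K\cup k_w^*$ \cite[Appendix]{CH}. So, in $(K^*,w)$, the point $e$ lies in a $K$-definable set of finite Morley rank. We may take this set to consist of pairs formed by a field tuple and an $\O_w^*$-lattice. It is then finite, by Lemma~\ref{analysis}(ii) applied to $(K^*,w)$. Hence $e$ is a point over $K$. Thus $\bar\pi(X^*)$ is a definable set of cardinality at most $|K|$, and so is finite. This gives (a). \qed\ \emph{(Claim)}

\smallskip
Condition (b) passes to products and to definable images, which proves (i). In (ii), the fibres have bounded size, so $\Sigma$ has finite orbits on the domain and (c) applies. In (iii), $\Sigma$ fixes each set $Z_t$ with $t\in T^*$, so it fixes $t$.
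\end{proof}

\subsection{Separation of generically stable types}

We write $\delta\ll M$ if $0\leq\delta<\gamma$ for every positive $\gamma\in\Gamma(M)$. The next lemma says that distinct generically stable types are never infinitesimally close.

\begin{lemma}\label{separation}
Let $r,r'$ be generically stable types on $K^m\times S_n$, defined over $M$. If there are $c\models r|M$ and $c'\models r'|M$ with $\dist(c,c')\ll M$, then $r=r'$.
\end{lemma}

\begin{proof}
Write $c=(y,\Lambda)$ and $c'=(y,\Lambda')$. Let $F$ be a polynomial over $M$ in $m+n^2$ variables, and let $A_0$ be a basis matrix of $\Lambda$. Let $\nu_F(c)$ be the least valuation of a coefficient of $F(y,A_0Y)$, viewed as a polynomial in the entries of an $n\times n$ matrix $Y$. This does not depend on $A_0$, so $\nu_F$ is an $M$-definable function. Hence $\nu_F(c)$ and $\nu_F(c')$ lie in $\Gamma(M)\cup\{\infty\}$.

The transition matrix between bases of $\Lambda$ and $\Lambda'$, and its inverse, have entries of valuation at least $-\dist(c,c')$. So $\nu_F(c)$ and $\nu_F(c')$ are both infinite, or they differ by at most $\deg(F)\dist(c,c')$. It follows that they are equal.

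Choose $Y$ with entries in $\O$ whose residues are algebraically independent over the residue field of $M(y,A_0)$. Then $A=A_0Y$ is a basis matrix of $\Lambda$, and $v(F(y,A))=\nu_F(c)$ for all $F$. Choose $A'$ similarly for $\Lambda'$. By quantifier elimination, $(y,A)\equiv_M(y,A')$. So $r|M=r'|M$, and hence $r=r'$.
\end{proof}

\section{Imaginary subsets of definable groups}\label{sec:sorts}

\subsection{The residue field}

A $k$-internal group is definably isomorphic to an algebraic group over $k$ \cite[Theorem 4.13]{Po}, and we identify the two.

\begin{proposition}\label{residue}
Let $G$ be definably semisimple. Then $G$ has a definable normal subgroup $N$ which is a connected semisimple algebraic group over $k$, such that $C:=C_G(N)$ has no infinite $k$-internal subset and $NC$ has finite index in $G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{analysis}(ii), the $k$-internal subsets of $G$ have a largest Morley rank $d$. Let $Y$ be one of rank $d$ and degree $1$, with generic type $p$. Work over a suitable $M$, and take independent $a,b\models p|M$. As $YY$ is $k$-internal,
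\[
\RM(ab/M)\leq d=\RM(ab/Mb).
\]
So $pb$ is the non-forking extension of $\tp(ab/M)$, which does not depend on $b\models p|M$. Thus $\Stab(p)$ contains $bb'^{-1}$ for all $b,b'\models p|M$. Moreover, $\Stab(p)=\{g:\RM(Yg\cap Y)=d\}$ is a definable subgroup contained in $Y^{-1}Y$. It is therefore $k$-internal of rank $d$. Let $N$ be its identity component.

If $Z\subseteq G$ is $k$-internal, then $ZN$ has rank at most $d$. So $Z$ is covered by finitely many cosets of $N$. Applying this to the conjugates of $N$, which are connected, shows that $N$ is normal. If the soluble radical of $N$ were non-trivial, the last non-trivial term of its derived series would be an infinite definable abelian normal subgroup of $G$. So $N$ is semisimple. Since $C\cap N=Z(N)$ is finite, $C$ has no infinite $k$-internal subset.

The group $\bar G=G/C$ parametrises the graphs of the conjugation maps $N\to N$. By Proposition~\ref{small}(iii) with $\delta=0$, it is an algebraic group over $k$. The image $\bar N$ of $N$ is a connected semisimple normal subgroup, so $\bar NC_{\bar G}(\bar N)$ has finite index in $\bar G$. If $g\in G$ centralises $\bar N$, then $x\mapsto[g,x]$ is a definable homomorphism from $N$ to the finite group $Z(N)$. It is trivial, as $N$ is connected. Hence $C_{\bar G}(\bar N)=1$, and $NC$ has finite index.
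\end{proof}

\subsection{The value group}

The following result is proved in \cite{HHP2} for the fields considered there. We give a direct argument which is valid in all characteristics.

\begin{proposition}\label{gamma}
A definably semisimple group has no infinite $\Gamma$-internal subset.
\end{proposition}

\begin{proof}
Suppose that $G$ has such a subset. The o-minimal dimensions of the $\Gamma$-internal subsets of $G$ are bounded by its dp-rank; let $d\geq1$ be the largest. By a box we mean a non-empty open box in $\Gamma^d$.

Let $F\colon B\times B'\to G$ be a definable map on a product of boxes, injective in each variable. Embed its image in a power of $\Gamma$. On a product of smaller boxes, $F$ then takes the form $Ax+A'y+c$ with rational matrices $A,A'$. Both have rank $d$, and the block matrix $(A\mid A')$ has rank at most $d$ by maximality of $d$. So on these boxes
\begin{equation}\label{linear}
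F(x,y)\text{ depends only on }x+Ly,\text{ for some }L\in\GL_d(\Q).
\end{equation}

Apply this to $F(x,y)=\phi(x)\phi(y)$, where $\phi$ is a definable injection from a box to $G$. After affine changes of variable we obtain a box $V=(-\epsilon,\epsilon)^d$ and definable injections $\alpha,\beta\colon V\to G$ with
\[
\alpha(h)\beta(h')=\alpha(h+h')\beta(0)\quad\text{whenever }h,h',h+h'\in V.
\]
Taking $h=0$ gives $\beta(h')=\alpha(0)^{-1}\alpha(h')\beta(0)$. So the injection $\theta(h):=\alpha(h)\alpha(0)^{-1}$ satisfies $\theta(h)\theta(h')=\theta(h+h')$ whenever $h,h',h+h'\in V$.

For $g\in G$, apply \eqref{linear} to $F(x,y)=g\theta(x)g^{-1}\theta(y)$. For suitable $x,y$ and all small $h$, we get $F(x+h,y-L^{-1}h)=F(x,y)$. After cancellation, this reads
\[
g\theta(h)g^{-1}=\theta(L_gh),\qquad\text{where }L_g=L^{-1}.
\]
The map $g\mapsto L_g$ is a homomorphism to the countable group $\GL_d(\Q)$, and its fibres are definable. By saturation, its kernel $G_1$ has finite index.

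For $g\in G_1$, the definable set $\{h\in V:\theta(h)\in C_G(g)\}$ contains $0$. It and its complement in $V$ are stable under adding sufficiently small elements. As $V$ is definably connected, the set is all of $V$. So $C_G(G_1)$ contains the infinite set $\theta(V)$. Its finite index subgroup $Z(G_1)$ is then an infinite definable abelian normal subgroup of $G$.
\end{proof}

\subsection{The sort $K/\O$}

This subsection contains the central step.

\begin{theorem}\label{balls}
Let $G$ be definably semisimple, and let $C$ be a definable normal subgroup with no infinite $k$-internal subset. Then no infinite definable subset of $C$ is finite over $K/\O$.
\end{theorem}

\begin{proof}
Suppose that $X\subseteq C$ is infinite and that $f\colon X\to K/\O$ is definable and finite-to-one. Let all the data, including an embedding of $C$ in $K^m\times T_n$, be defined over $M_0$. By Lemma~\ref{analysis}(ii), the fibres of $\pi$ on $C$ are finite, and so of bounded size.

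Call a type on $C$ \emph{$M$-infinitesimal} if it is generically stable and concentrates on a $\delta$-small set, for some $\delta\ll M$. The type and the set may involve parameters outside $M$. By Proposition~\ref{small}(i), the $M$-infinitesimal types are closed under $*$ and under conjugation by arbitrary elements of $G$. Say that $r$ \emph{absorbs} $q$ if $q*q^{-1}$ concentrates on $\Stab(r)$. If this fails, then the translates $ra$ are pairwise distinct as $a$ runs through a Morley sequence of $q$ over a model defining $r$ and $q$.

\smallskip
\emph{Claim 1.} There are an $M_0$-infinitesimal type $r$ and a model $M$ such that $r$ absorbs every $M$-infinitesimal type.

\emph{Proof of Claim 1.}
Suppose not. Let $r_0$ be the realised type of the identity. We construct $M_0$-infinitesimal types $r_i$, defined over increasing models $M_i$.

Given $r_{i-1}$ and $M_{i-1}$, choose an $M_{i-1}$-infinitesimal type $q_i$ which $r_{i-1}$ does not absorb, and put $r_i=r_{i-1}*q_i$. Take a model containing $M_{i-1}$ over which $q_i$ is defined, and a Morley sequence $(a_{ij})_{j<\omega_1}$ of $q_i$ over it. Let $M_i$ contain this model and this sequence. The types $r_{i-1}a_{ij}$, for $j<\omega_1$, are then pairwise distinct and defined over $M_i$.

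Let $l$ exceed the dp-rank of $C$. By Lemma~\ref{weight}, there is $i\leq l$ such that
\[
(r_{i-1}a)*s=r_l\quad\text{for all }a\models q_i|M_l,\qquad\text{where }s=q_{i+1}*\cdots*q_l.
\]
(If $i=l$, then $s=r_0$.) These types are definable, so the equality is expressed by countably many formulas in $a$, one for each formula of the language. All of them belong to $q_i$, so each fails for only finitely many $a_{ij}$. Hence the set $J$ of indices $j$ with $(r_{i-1}a_{ij})*s=r_l$ is infinite.

The type $s$ is $M_i$-infinitesimal. Choose $\delta\ll M_i$ and a $\delta$-small set $Y$ on which $s$ concentrates. Let $M'\supseteq M_l$ be a model defining $Y$, and let $b\models r_l|M'$. For each $j\in J$ we can write $b=c_jy_j$, with $c_j\models(r_{i-1}a_{ij})|M'$ and $y_j\in Y$. Thus all the $c_j$ lie in $bY^{-1}$, which is $\delta$-small by Proposition~\ref{small}(i).

So infinitely many of the points $\pi(c_j)$ lie in a single metric ball whose radius is an integer multiple of $\delta$. By Lemma~\ref{separation} over $M_i$, the corresponding types $r_{i-1}a_{ij}$ all have the same image under $\pi$. But the fibres of $\pi$ on $C$ have bounded size, so only finitely many types on $C$ can share an image. This is a contradiction. \qed\ \emph{(Claim 1)}

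\smallskip
Fix $r$ and $M$ as in Claim 1.

\smallskip
\emph{Claim 2.} There are $\delta\ll M_0$ and a $\delta$-small definable normal subgroup $P$ of $G$ such that $q*q^{-1}$ concentrates on $P$ for every $M$-infinitesimal type $q$.

\emph{Proof of Claim 2.}
Choose $\delta\ll M_0$ and a $\delta$-small set $Y\subseteq C$ on which $r$ concentrates. Put
\[
W=\{h\in C: r\text{ concentrates on }Yh\},\qquad D=\{g\in C:Wg=W\}.
\]
Since $r$ is definable, $D$ is a definable subgroup, and it contains $\Stab(r)$. Also $1\in W\subseteq Y^{-1}Y$. So $D\subseteq W$, and $D$ is $\delta$-small. Put $P=\bigcap_{g\in G}gDg^{-1}$.

If $q$ is $M$-infinitesimal, then so is $g^{-1}qg$ for each $g\in G$. By Claim 1, $q*q^{-1}$ concentrates on every $gDg^{-1}$. By Lemma~\ref{intersection}, it concentrates on $P$. \qed\ \emph{(Claim 2)}

\smallskip
\emph{Claim 3.} Some coset of $C_G(P)$ meets $X$ in an infinite set.

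\emph{Proof of Claim 3.}
The group $G/C_G(P)$ parametrises the graphs of the conjugation maps $P\to P$. So it is $\delta$-small, by Proposition~\ref{small}(iii). If the claim failed, then $X$ would be $\delta$-small by Proposition~\ref{small}(ii). However, $\pi(X)$ is infinite and $M_0$-definable, so it has infinitely many points over $M_0$. Their mutual distances are infinite or are positive elements of $\Gamma(M_0)$. Since $\delta\ll M_0$, no ball of radius $j\delta$ contains two of them. \qed\ \emph{(Claim 3)}

\smallskip
Let $X'$ be the infinite intersection given by Claim 3. The set $f(X')$ contains some $B(c,\epsilon)$, and we may shrink $\epsilon$ so that $0<\epsilon\ll M$. The generic type of the closed ball $\{x:v(x-c)\geq-\epsilon\}$ maps to a non-realised generically stable type on $B(c,\epsilon)$. Lift the latter along $f$ to a type $q$ on $X'$. Then $q$ is non-realised and generically stable, and it is $M$-infinitesimal by Proposition~\ref{small}(ii).

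The non-realised type $q*q^{-1}$ concentrates on $P$ by Claim 2. It also concentrates on $C_G(P)$, because $X'$ lies in one coset of this normal subgroup. So $Z(P)$ is an infinite definable abelian normal subgroup of $G$, a contradiction.
\end{proof}

\section{Linear representations}\label{sec:jets}

Throughout this section, $\ell$ ranges over the powers of the characteristic of $K$, with $\ell=1$ in characteristic $0$.

\subsection{Regular germs}

Let $b$ be a smooth point of a variety $V$ over $K$, and let $\A_b$ be the henselisation of the local ring at $b$. By Hensel's lemma, an \'etale morphism has a continuous definable local inverse on $K$-points. So each element of $\A_b$ determines a germ at $b$ of a continuous definable function on $V(K)$. Distinct elements give distinct germs, since open sets are Zariski dense. We call these germs \emph{Nash}. They are exactly the coordinates of the continuous solutions $y(x)$ of square polynomial systems $F(x,y)=0$ for which $\partial F/\partial y$ is invertible at $(b,y(b))$.

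Let $\A_b^{1/\ell}$ be the ring of germs whose $\ell$-th power is Nash, and put $\Rr_b=\bigcup_\ell\A_b^{1/\ell}$. This is a perfect henselian local ring. A germ of a map $\beta\colon(V,b)\to(V',b')$, where $b'$ is also smooth, is \emph{regular} if its coordinates lie in $\Rr_b$.

In that case $f\mapsto f\circ\beta$ maps $\Rr_{b'}$ into $\Rr_b$. Indeed, if we substitute $\beta$ into a system as above, then Hensel's lemma gives a solution in $\Rr_b$, and a continuous solution is determined by its value at $b$. In particular, composites of regular germs are regular.

\subsection{The representation on jets}

\begin{theorem}\label{jets}
Let $C$ be a definable normal subgroup of a definable group $G$, and suppose that $C$ embeds definably in the home sort. Then there is a definable homomorphism $\rho\colon G\to\GL_s(K)$, for some $s$, such that $C_G(C)\leq\Ker(\rho)$ and each element of $\Ker(\rho)$ centralises a subgroup of finite index in $C$.
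\end{theorem}

\begin{proof}
We may assume that $C\subseteq K^n$ and that $d=\dim C>0$. Let the data be defined over $M$. A point of $C$ is \emph{generic} over $M'\supseteq M$ if it has transcendence degree $d$ over $M'$. Let $b$ be generic over $M$, with locus $V_b$. Then $b$ is a smooth point of $V_b$, and $V_b$ is the only component of the Zariski closure of $C$ through $b$. By $(**)$, $C$ coincides with $V_b(K)$ near $b$. So we can speak of regular germs on $C$ at $b$.

\smallskip
\emph{Claim 1.} If $\beta\colon C\to C$ is a bijection definable over $M'\supseteq M$, and $b$ is generic over $M'$, then $\beta$ is regular at $b$.

\emph{Proof of Claim 1.}
The point $\beta(b)$ is also generic. Each of its coordinates $\beta_i(b)$ is algebraic over $M'(b)$, so $y=\beta_i(b)^\ell$ is separable over $M'(b)$ for some $\ell$. The locus $W$ of $(b,y)$ over $M'$ is then \'etale over $V_b$ at $(b,y)$. By $(**)$, the graph of $\beta_i^\ell$ contains a neighbourhood of $(b,y)$ in $W(K)$. So $\beta_i^\ell$ is Nash at $b$. \qed\ \emph{(Claim 1)}

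\smallskip
Fix $a\in C$ generic over $M$. For $g\in G$, put $\alpha_g(x)=gxg^{-1}$ and $c_g(x)=\alpha_g(xa^{-1})a$. The maps $c_g$ give an action of $G$ on the set $C$ which fixes $a$.

\smallskip
\emph{Claim 2.} Each $c_g$ is regular at $a$.

\emph{Proof of Claim 2.}
Take $M'\supseteq M$ containing $a$ and $g$. Let $u\in C$ be generic over $M'$, and put $u'=\alpha_g(au)^{-1}a$. Then $u'$ is also generic over $M'$, and $c_g(x)=\alpha_g(xu)u'$. By symmetry of algebraic independence, $a$ is generic over each of the models $M(u)^{\alg}$ and $M(u')^{\alg}$.

Now apply Claim 1 three times. The map $x\mapsto xu$ is regular at $a$. The map $\alpha_g$ is regular at $au$, which is generic over $M'$. The map $z\mapsto zu'$ is regular at $\alpha_g(au)=au'^{-1}$, which is generic over $M(u')^{\alg}$. \qed\ \emph{(Claim 2)}

\smallskip
Thus $G$ acts on the $K$-algebra $\Rr_a$ by $\sigma_g(f)=f\circ c_g^{-1}$. Choose \'etale coordinates $x=(x_1,\ldots,x_d)$ centred at $a$. Then $\A_a^{1/\ell}$ is the ring of Nash germs in $x^{1/\ell}$, and it embeds in $K[[x^{1/\ell}]]$. So each non-zero $f\in\Rr_a$ has an order of vanishing $\ord f\in\Q_{\geq0}$, normalised by $\ord x_i=1$.

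The condition that the germs $\sigma_g(x_i)^\ell$ are given by polynomial systems of prescribed size and degree is a definable condition on $g$. Countably many such conditions cover $G$. By saturation, there is a single $\ell$ such that $\sigma_g(x_i)\in\A_a^{1/\ell}$ for all $g$ and $i$. These germs vanish at $a$, so have order at least $1/\ell$. A Nash germ of order $j$ lies in $(x_1,\ldots,x_d)^j\A_a$. It follows, first for Nash germs and then by taking roots, that
\begin{equation}\label{order}
\ord\sigma_g(f)\geq\ord(f)/\ell\qquad(g\in G,\ f\in\Rr_a).
\end{equation}

Let $E\subseteq\A_a^{1/\ell}$ be the $K$-span of all the germs $\sigma_g(x_i)$. For $j\geq1$, put
\[
E_j=\{f\in E:\ord\sigma_g(f)\geq j\text{ for all }g\in G\}.
\]
These subspaces are $G$-invariant, decrease with $j$, and have zero intersection. By \eqref{order}, $E_j$ contains every $f\in E$ of order at least $\ell j$. So $E/E_j$ has finite dimension. Let $\rho_j$ be the representation of $G$ on this space.

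\smallskip
\emph{Claim 3.} The homomorphism $\rho_j$ is definable.

\emph{Proof of Claim 3.}
Let $f_1,\ldots,f_s\in E$ represent a basis of $E/E_j$. The coordinates of the class of $f\in E$ are fixed linear functions of the truncation of $f$ below order $\ell j$. This truncation is a polynomial $F$ in $x^{1/\ell}$ whose monomials have order less than $\ell j$. It is the unique such polynomial for which
\[
v\bigl(f(x)-F(x)\bigr)-\ell j\min_iv(x_i)
\]
is bounded below on a punctured neighbourhood of $0$. The bound holds for the truncation because Nash germs are locally bounded. Uniqueness follows by restricting the difference of two candidates to a generic line in the coordinates $x^{1/\ell}$. The germs $\sigma_g(f_i)$ are definable uniformly in $g$, so their truncations are definable functions of $g$. \qed\ \emph{(Claim 3)}

\smallskip
The definable groups $\Ker(\rho_j)$ decrease with $j$. Their intersection is the definable group of those $g$ for which $c_g$ is the identity near $a$. By saturation, this group equals $\Ker(\rho_j)$ for some $j$. Put $\rho=\rho_j$.

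Clearly $C_G(C)\leq\Ker(\rho)$. If $g\in\Ker(\rho)$, then $C_C(g)a$ contains a neighbourhood of $a$ in $C$, so $\dim C_C(g)=d$. The non-empty fibres of the map $C\to C$ given by $x\mapsto xgx^{-1}g^{-1}$ are the cosets of $C_C(g)$. So its image has dimension $0$, and $C_C(g)$ has finite index in $C$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{semisimple}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{semisimple}]
Suppose first that a homomorphism as in the statement exists. An infinite abelian normal subgroup of $G$ would give a non-trivial abelian normal subgroup of one of $\bH_1(k)$, $\bH_2(K)$ and $U$. Its Zariski closure would be abelian and normal in an adjoint semisimple group, which is impossible.

Conversely, let $G$ be definably semisimple. Take $N$ and $C=C_G(N)$ as in Proposition~\ref{residue}. Then $C$ has no infinite $k$-internal subset. By Proposition~\ref{gamma} and Theorem~\ref{balls}, no infinite definable subset of $C$ is $\Gamma$-internal or finite over $K/\O$. By Lemma~\ref{analysis}(iii), $C$ embeds definably in the home sort. Let $\rho\colon G\to\GL_s(K)$ be given by Theorem~\ref{jets}. Since $N$ centralises $C$, we have $\rho(N)=1$.

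By Lemma~\ref{fc}, a definable normal subgroup of $G$ whose own conjugacy classes are finite must be finite. Otherwise its centre would be an infinite definable abelian normal subgroup of $G$. In particular, $F:=C\cap\Ker(\rho)$ is finite.

Let $\bL$ be the Zariski closure of $\rho(G)$. The group $\rho(C)$ has finite index in $\rho(G)$, so its Zariski closure contains $\bL^\circ$, and it is open in $\bL(K)$. We claim that $\bL^\circ$ is semisimple. If not, then $\bL$ has a connected abelian normal subgroup $\mathbf A$ of positive dimension. The group $\rho(C)\cap\mathbf A(K)$ is open in $\mathbf A(K)$, hence infinite. So $B:=C\cap\rho^{-1}(\mathbf A(K))$ is an infinite definable normal subgroup of $G$. Since $[B,B]\leq F$, the conjugacy classes of $B$ are finite. This contradicts the previous paragraph.

Put $C_0=C\cap\rho^{-1}(\bL^\circ(K))$ and $G_0=NC_0$. Then $G_0$ has finite index in $G$. Let $\bH_1$ and $\bH$ be the adjoint groups of $N$ and $\bL^\circ$. We have definable homomorphisms
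\[
G_0\to NC/C\cong N/Z(N)\cong\bH_1(k),\qquad G_0\xrightarrow{\ \rho\ }\bL^\circ(K)\to\bH(K).
\]
The first is trivial on $C_0$ and maps $N$ onto $\bH_1(k)$. The second is trivial on $N$ and maps $C_0$ onto a Zariski dense, hence open, definable subgroup $U_0$ of $\bH(K)$. Together they give a surjection $G_0\to\bH_1(k)\times U_0$. Its kernel lies in $C$ and is mapped by $\rho$ into the finite centre of $\bL^\circ(K)$, so is finite. Finally, Lemma~\ref{open}(i) writes $U_0$ as $\bH_2(K)\times U$, with $U$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $G$ is non-abelian, it is definably semisimple. It has no proper definable subgroup of finite index, since the normal core of such a subgroup would be infinite. So Theorem~\ref{semisimple} gives a definable surjection
\[
G\to\bH_1(k)\times\bH_2(K)\times U
\]
with finite kernel $F$. The centraliser of $F$ has finite index, so $F$ is central. The image has no proper infinite definable normal subgroup. By Lemma~\ref{open}(ii), it therefore has the form $\bar\bH(\F)$, where $\F$ is $K$ or $k$ and $\bar\bH$ is a simple adjoint group over $\F$.

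It remains to deal with $F$. Let $\widetilde\bH$ be the simply connected cover of $\bar\bH$. By Steinberg \cite[Chapters 6 and 7]{St}, the perfect group $\widetilde\bH(\F)$ has a universal central extension whose kernel is generated by symbols $\{x,y\}$ with $x,y\in\F^\times$. These symbols are bimultiplicative, because every element of $\F$ is a square. As $\F^\times$ is divisible, so is the kernel. Hence every central extension of $\widetilde\bH(\F)$ by a finite group splits. So the map $\widetilde\bH(\F)\to\bar\bH(\F)$ lifts to an abstract homomorphism $\psi\colon\widetilde\bH(\F)\to G$.

Every element of $\widetilde\bH(\F)$ is a commutator \cite{Ree}. Since $F$ is central, $\psi([x,y])=[x',y']$ for any $x',y'\in G$ having the same images in $\bar\bH(\F)$ as $x,y$. Thus $\psi$ is definable. Its image has finite index in $G$, so equals $G$. Its kernel is a finite central subgroup $Z$. Hence $G$ is definably isomorphic to $\bH(\F)$, where $\bH=\widetilde\bH/Z$ is almost simple.
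\end{proof}

\end{document}
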